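\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\past}{\operatorname{past}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\LE}{\operatorname{LE}}

\begin{document}

\title{A local limit theorem for spanning forests and sandpile waves in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Above four dimensions, the waves of the Abelian sandpile are predicted to have size exactly $n$ with frequency proportional to $n^{-3/2}$. The same is expected of the past of a vertex in the wired uniform spanning forest. Hutchcroft proved the corresponding tail estimates. We prove the pointwise laws, with exact asymptotics, on $\Z^d$ for every $d\ge5$ and on every transitive graph of at least quintic volume growth.
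\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected, simple, vertex-transitive graph of finite degree $D$, and fix $o\in V$. We call $G$ \emph{high-dimensional} if its balls of radius $r$ have at least $cr^5$ vertices for some $c>0$. Examples are $\Z^d$ for $d\ge5$ and all Cayley graphs of superpolynomial growth. Let $G_R$ be obtained from $G$ by identifying the vertices at distance more than $R$ from $o$ to a single vertex $\partial$.

As $R\to\infty$, the uniform spanning tree of $G_R$, oriented towards $\partial$, converges to the \emph{wired uniform spanning forest}. The \emph{past} $\mathfrak P$ of $o$ is the set of vertices whose oriented path in this forest contains $o$. Likewise, the uniform spanning forest of $G_R$ with two trees, one rooted at $o$ and one at $\partial$, converges to the \emph{$o$-wired forest}. We write $\T$ for its tree rooted at $o$. Both $\mathfrak P$ and $\T$ are almost surely finite \cite{LMS}.

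These trees are expected to resemble a critical Galton--Watson tree, which has exactly $n$ vertices with probability asymptotic to a multiple of $n^{-3/2}$. Hutchcroft \cite{Hut} proved that the probability of having at least $n$ vertices is of order $n^{-1/2}$. Such an estimate gives no lower bound for an individual size, and no upper bound better than $n^{-1/2}$. Our main result determines the individual probabilities. Let $(S_t)$ be the simple random walk on $G$, let $\LE$ denote loop-erasure, and let $\cp(A)=\sum_{a\in A}\PP_a\{S_t\notin A \text{ for all } t\ge1\}$ be the capacity of a finite set $A$.

\begin{theorem}\label{thm:main}
Let $G$ be a high-dimensional transitive graph. The limit $\kappa=\lim_{t\to\infty}t^{-1}\E\cp(\LE(S[0,t]))$ exists and is positive, and there is a constant $\alpha(G)>0$ such that, as $n\to\infty$,
\[
\PP\{|\T|=n\}\sim\frac{\cp(\{o\})}{\sqrt{2\pi\kappa}}\,n^{-3/2}
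\qquad\text{and}\qquad
\PP\{|\mathfrak P|=n\}\sim\frac{\alpha(G)}{\sqrt{2\pi\kappa}}\,n^{-3/2}.
\]
\end{theorem}

\begin{remark}
On the $D$-regular tree, $\LE(S[0,t])$ is a geodesic of length about $(D-2)t/D$, and each interior vertex contributes $(D-2)^2/(D(D-1))$ to its capacity. The first constant is then $D/\sqrt{2\pi(D-1)(D-2)}$. This agrees with the classical formula for branching processes, since on the tree $\T$ is a critical percolation cluster.
\end{remark}

In the \emph{Abelian sandpile} on $G_R$, a vertex holding at least $D$ grains topples by sending one grain along each edge, and grains reaching $\partial$ are lost. Start from a uniform recurrent configuration and add a grain at $o$. The resulting avalanche splits into \emph{waves}: as long as $o$ is unstable, topple it once and then stabilize all other vertices. The size of a wave is the number of vertices that topple in it. Let $\omega(n)$ be the expected number of waves of size $n$, and let $\omega_{\rm last}(n)$ be the probability that the last wave has size $n$, both in the limit $R\to\infty$.

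\begin{corollary}\label{cor:waves}
Let $G$ be a high-dimensional transitive graph. There is a constant $\alpha'(G)>0$ such that
\[
\omega(n)\sim\frac{1}{D\sqrt{2\pi\kappa}}\,n^{-3/2}
\qquad\text{and}\qquad
\omega_{\rm last}(n)\sim\alpha'(G)\,n^{-3/2}.
\]
\end{corollary}

This concerns individual waves. We do not obtain a pointwise law for the total size of an avalanche, which depends on the joint law of its waves.

We deduce both statements from the following regularity estimate. Write $X=|\T|$, and for a finite set $Y\subset V$ let $a_Y(n)=\PP\{X=n,\ Y\subseteq\T\}$.

\begin{theorem}\label{thm:smooth}
Let $G$ be a high-dimensional transitive graph and let $Y\subset V$ be finite. There is a constant $C(G,Y)$ such that
\[
|a_Y(n+1)-a_Y(n)|\le C(G,Y)\,n^{-5/2}\qquad\forall\,n\ge1.
\]
\end{theorem}

The constants are then identified from the tails. Let $\Gamma_Y$ be the union of $\{o\}$ and the oriented paths starting in $Y$ in the $o$-wired forest, and put $c_Y=\E[\cp(\Gamma_Y);\,Y\subseteq\T]$.

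\begin{proposition}\label{prop:tail}
Under the same hypotheses, $c_Y<\infty$ and $\sqrt n\sum_{j\ge n}a_Y(j)\to c_Y\sqrt{2/(\pi\kappa)}$.
\end{proposition}

Section~\ref{sec:previous} reviews earlier results, and Section~\ref{sec:prelim} collects estimates for Wilson's algorithm. Section~\ref{sec:general} proves a bound on the characteristic function of $X$ that uses no geometry. We apply it in Section~\ref{sec:smooth} to prove Theorem~\ref{thm:smooth}. Section~\ref{sec:tail} proves Proposition~\ref{prop:tail}, and Section~\ref{sec:final} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:waves}.

\section{Previous work}\label{sec:previous}

Dhar and Majumdar \cite{DM} obtained the law $n^{-3/2}$ for sandpiles on the regular tree. Ivashkevich, Ktitarev and Priezzhev \cite{IKP} introduced waves and related them to forests with two trees. The mean-field law for $d>4$ was then derived by scaling arguments in \cite{Pri,KLGP}.

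Rigorous results in high dimensions concern tails. J\'arai and Redig \cite{JR} proved that avalanches are finite, and Lyons, Morris and Schramm \cite{LMS} gave polynomial bounds on the diameter of $\T$. Bhupatiraju, Hanson and J\'arai \cite{BHJ} found the diameter exponent on $\Z^d$, $d\ge5$, and Barlow and J\'arai \cite{BJ} studied volume growth in the forest. The closest result is Theorem~1.1 of Hutchcroft \cite{Hut}. It states that on every high-dimensional transitive graph
\begin{equation}\label{eq:hut}
cn^{-1/2}\le\PP\{|\mathfrak P|\ge n\}\le Cn^{-1/2}.
\end{equation}
The same paper proves the corresponding bounds for avalanches. Tails in dimensions four and three are studied in \cite{HS,LLS}, and scaling limits in \cite{PR,ANS,Liu}. None of these results resolves a single value of the volume. For critical percolation, a pointwise law $n^{-3/2}$ was proved by Hara and Slade \cite{HaS} with the lace expansion, in sufficiently high dimensions.

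Bounding a characteristic function by extracting conditionally independent summands is an established route to local limit theorems; see Dobrushin and Tirozzi \cite{DT}, Penrose and Peres \cite{PP}, and Chiclana and Peres \cite{CP}. Bounded summands smooth a tree of size $n$ only on the scale $\sqrt n$. We need smoothness on the scale $n$, and hence summands of every intermediate size. We obtain them by sliding the boundary between the two trees along paths of the forest.

We also use ghost vertices as in \cite{AB}, tree-graph bounds as in \cite{AN,BJ,Hut}, and a counting argument of the kind used for pattern theorems \cite{Kes}. Computing attachment probabilities through capacities goes back to Peres and Revelle \cite{PR}. On $\Z^d$, a law of large numbers for the capacity of loop-erased walk is due to Markering \cite{Mar}. We prove the version that we need by a splitting argument like that of \cite{ASS}.

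\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ depend only on $G$, and $C_k$ may also depend on $k$. The transition probabilities $p_t(x,y)$ are symmetric and at most $C(t+1)^{-5/2}$; see \cite[\S14]{Woe}. Put $g_t=\sum_{j\ge t}p_j$ and $g=g_0$. Then $g_t\le C(t+1)^{-3/2}$ and
\begin{equation}\label{eq:bubble}
\E_y\sum_{j\ge0}g_t(x,S_j)\le\sum_{j\ge t}(j+1)p_j(x,y)\le C(1+t+\operatorname{dist}(x,y))^{-1/2}.
\end{equation}
Expanding the power, ordering the times and using the Markov property gives
\begin{equation}\label{eq:khas}
\E_y\Big(\sum_{j\ge0}g_t(x,S_j)\Big)^k\le C_k(t+1)^{-k/2}\qquad\forall\,x,y\in V.
\end{equation}
Capacity is monotone, $\cp(A)\le|A|$, and $1/\cp(A)$ is the minimum of $\sum_{x,y}g(x,y)\mu(x)\mu(y)$ over probability measures $\mu$ on $A$. A union bound on the escape probabilities shows that
\begin{equation}\label{eq:capadd}
0\le\cp(A)+\cp(B)-\cp(A\cup B)\le2\sum_{x\in A,\,y\in B}g(x,y).
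\end{equation}

For $q\in[0,1/2]$, let $T=T_q$ be an independent lifetime with $\PP\{T\ge t\}=(1-q)^t$. Given $W\subseteq V$, Wilson's algorithm \cite{Wil,BLPS} builds an oriented forest $\F_W^q$ as follows. Start with the roots $W$. From each vertex in turn, run a walk until it hits the current forest or reaches its lifetime, and add its loop-erasure. The law does not depend on the order of the vertices, and it is the limit of the laws obtained by also stopping the walks when they leave a large ball.

The \emph{future} of $x$ is the oriented path from $x$, and $\past(x)$ is the set of vertices whose future contains $x$. Given the futures of finitely many vertices, with union $U$, the rest of the forest has the law of $\F^q_{W\cup U}$. For finite $A$, let $\T_A^q$ be the set of vertices whose future in $\F_A^q$ ends in $A$, and let $X_A^q=|\T_A^q|$. We omit $q$ when $q=0$. Thus $\T=\T_{\{o\}}$. The next comparison is standard; see \cite{LMS,Hut} for related statements.

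\begin{lemma}\label{lem:dom}
Let $A\subseteq W$, with $A$ finite. The set of vertices whose future in $\F_W^q$ ends in $A$ is stochastically dominated by $\T_A$. Moreover, $\T_A$ is stochastically increasing in $A$.
\end{lemma}

\begin{proof}
In a finite ball, drive all walks by common stacks of instructions as in \cite{Wil}. To include lifetimes, let each instruction kill the walk independently with probability $q$. The output does not depend on the order of the vertices, so the future of any $x$ is the loop-erasure of the walk from $x$ driven by the full stacks. Adding roots or killing only stops this walk earlier. This gives both inclusions. Now let the ball grow.
\end{proof}

Let $\gamma=(\gamma_0,\dots,\gamma_\ell)$ be a self-avoiding path of length $|\gamma|=\ell$ that meets $W$ exactly at $\gamma_\ell$. We often identify a path with its vertex set. Let $g^q_U(x)$ be the expected number of visits to $x$ by a walk from $x$ with lifetime $T_q$, before it hits $U$. The probability that $\gamma$ is the future of $\gamma_0$ in $\F_W^q$ is
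\[
w_W^q(\gamma)=\Big(\frac{1-q}{D}\Big)^{\ell}\prod_{i<\ell}g^q_{W\cup\{\gamma_0,\dots,\gamma_{i-1}\}}(\gamma_i).
\]
For $q>0$ we also have
\begin{equation}\label{eq:LE}
\PP_{\gamma_0}\{\LE(S[0,T_q])=\gamma\}=q\Big(\frac{1-q}{D}\Big)^{\ell}\prod_{i\le\ell}g^q_{\{\gamma_0,\dots,\gamma_{i-1}\}}(\gamma_i).
\end{equation}
For every $q\ge0$, the last product does not depend on the order of the vertices. See \cite[Chapter 9]{LL} for these facts. Write $w(\gamma)=w^0_{\{\gamma_\ell\}}(\gamma)$. By transitivity, $w$ is invariant under reversal. By \eqref{eq:bubble} we have $1\le g_U^q(x)\le g_U^0(x)\le g_U^q(x)+Cq$ for $x\notin U$, so
\begin{equation}\label{eq:weights}
e^{-Cq|\gamma|}w_W(\gamma)\le w_W^q(\gamma)\le w(\gamma).
\end{equation}
The right side of \eqref{eq:LE} is at least $qw^q_{\{\gamma_\ell\}}(\gamma)$. Taking $q=1/(2L)$, we conclude that for $L\ge1$ and any increasing set function $f\ge0$,
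\begin{equation}\label{eq:paths}
\sum_{|\gamma|\le L}w(\gamma)f(\gamma)\le CL\,\E_of(S[0,T_{1/(2L)}]).
\end{equation}
Here the sum may be taken over the paths starting at $o$ or over those ending at $o$.

\begin{lemma}\label{lem:treegraph}
Let $A\subseteq W$, with $A$ finite, and let $m\ge1$. The number $Z$ of vertices whose future in $\F_W$ ends in $A$ and has length at most $m$ satisfies
\[
\E Z^k\le C_k\,m|A|\,(m|A|+m^2)^{k-1}.
\]
\end{lemma}

\begin{proof}
Condition on the futures of $j$ vertices counted by $Z$. Together with $A$ they contain at most $|A|+jm$ vertices. By \eqref{eq:weights} and \eqref{eq:paths}, the conditional expectation of $Z$ is at most $Cm(|A|+jm)$. Multiply these bounds for $j=0,\dots,k-1$.
\end{proof}

For $h>0$, \emph{ghosts of intensity $h$} are vertices chosen independently of each other and of the forest, each with probability $1-e^{-h}$. Put
\[
\varphi_h(A)=\E e^{-hX_A},\qquad M_A(h)=1-\varphi_h(A),\qquad M=M_{\{o\}}.
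\]
Thus $M_A(h)$ is the probability that $\T_A$ contains a ghost.

\begin{lemma}\label{lem:mass}
For every finite $A$ and $h\in(0,1]$, we have $\varphi_h(A)\le2\exp(-c\sqrt h\,\cp(A))$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $h$ is small. Put $p=1-e^{-h}$ and $q=C_0\sqrt h$, where $C_0$ is a large constant. Write $\tau_U$ for the hitting time of $U$, and set
\[
H=\sum_x\PP_x\{\tau_A\le T\},\qquad\rho(U)=\sum_x\PP_x\{\tau_U\le\tau_A\le T\}.
\]
Time reversal gives $H\ge\cp(A)/q$. The function $\rho$ is subadditive, and $\rho(\{y\})\le q^{-1}\PP_y\{\tau_A\le T\}$.

Give each vertex $x$ an independent walk with lifetime $T_q$ and range $U_x$. Go through $V$ in a fixed order, and use the walks of the ghosts to start Wilson's algorithm for $\F_A^q$. Call $x$ successful if it is a ghost and its walk reaches $A$ without meeting the range of an earlier ghost. A successful vertex belongs to $\T_A^q$. Let $\pi_x$ be the probability that $x$ is successful, given the data of the earlier vertices, and let $U$ be the union of the ranges of all ghosts. Then $\sum_x\pi_x\ge p(H-\rho(U))$. The indicator of no success so far, divided by the corresponding product of the numbers $1-\pi_x$, is a martingale. Together with Lemma~\ref{lem:dom}, this gives
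\[
\varphi_h(A)\le\E e^{-hX_A^q}\le e^{-pH/2}+\PP\{\rho(U)>H/2\}.
\]
Let $\mu=q^2/4$. Since $\rho(U_x)\le\sum_{j\le T}\rho(\{S_j\})\le(T+1)/q$ and the walk is doubly stochastic,
\[
\sum_x\E\big[e^{\mu\rho(U_x)}-1\big]\le\mu\,\E\big[(T+1)e^{q(T+1)/4}\big]\sum_y\rho(\{y\})\le\frac{C\mu H}{q^2}.
\]
Hence $\E e^{\mu\rho(U)}\le\exp(Cp\mu H/q^2)\le e^{\mu H/4}$ if $C_0$ is large, and so $\PP\{\rho(U)>H/2\}\le e^{-\mu H/4}$. Both $pH$ and $\mu H$ are at least $c\sqrt h\,\cp(A)$.
\end{proof}

\begin{lemma}\label{lem:long}
For $h\in(0,1]$ and $\ell\ge1$, the sum over paths ending at $o$ satisfies
\[
\sum_{\ell\le|\gamma|<2\ell}w(\gamma)\varphi_h(\gamma)\le C_k\,\ell\,\min\{1,(\ell\sqrt h)^{-k}\}.
\]
\end{lemma}

\begin{proof}
Let $I(A)=\sum_{x,y\in A}g(x,y)$. For a path in the sum, $\cp(\gamma)\ge\ell^2/I(\gamma)$. Lemma~\ref{lem:mass} therefore gives $\varphi_h(\gamma)\le C_k(I(\gamma)/(\ell^2\sqrt h))^k$. Minkowski's inequality and \eqref{eq:khas} give $\E I(S[0,t])^k\le C_k(t+1)^k$. Apply \eqref{eq:paths} with $f=I^k$ and with $f=1$.
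\end{proof}

Since $M'(h)=\E[Xe^{-hX}]=\sum_\gamma w(\gamma)\varphi_h(\gamma)$, summing over dyadic $\ell$ gives $M'(h)\le Ch^{-1/2}$. As $X<\infty$ almost surely, we obtain with Lemma~\ref{lem:dom} that
\begin{equation}\label{eq:tail}
M_A(h)\le|A|M(h)\le C|A|\sqrt h\qquad\text{and}\qquad\PP\{X\ge n\}\le Cn^{-1/2}.
\end{equation}

\section{A general Fourier bound for spanning forests}\label{sec:general}

Consider a finite connected multigraph with two distinguished vertices $o$ and $\partial$, in which every vertex other than $\partial$ has degree $D$. Choose uniformly a spanning forest with two trees, rooted at $o$ and $\partial$ and oriented towards their roots. Let $\T$ be the tree of $o$ and let $X=|\T|$. A vertex of $\T$ is \emph{exposed} if it has a neighbor outside $\T$. For $x\in\T$, let $x^{(j)}$ be the vertex $j$ steps along the future of $x$, or $o$ if the future is shorter.

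Fix an integer $m\ge1$ and real numbers $0<v\le s$. We say that $x\in\T$ is \emph{removable} if
\[
x\text{ is exposed},\qquad x^{(m-1)}\ne o,\qquad v\le|\past(x^{(m-1)})|\le s.
\]
Let $N$ be the number of removable vertices.

\begin{theorem}\label{thm:general}
Let $Y$ be a set of vertices, let $K\ge0$ be an integer, and let $b>0$, $0<h\le1/s$ and $|\theta|\le\pi/s$. Given the forest, let $J$ be a Poisson variable with mean $hX$. Then
\[
\Big|\E\big[X^Ke^{-bX+i\theta X};\,Y\subseteq\T\big]\Big|\le\E\big[X^Ke^{-bX}\,\Xi\big],
\]
where
\[
\Xi=\one\Big\{2K+2J+|Y|>\frac N{2s}\Big\}+\exp\Big(-\frac{\theta^2v^2hN}{60D}\Big).
\]
\end{theorem}

\begin{proof}
A \emph{state} is a forest together with a list of $k$ directed edges, called \emph{marks}, whose tails lie in $\T$. Each forest occurs in $(DX)^k$ states. We first partition the states into classes on which $X$ is a sum of independent terms.

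Suppose that mark $j$ is an edge $(x,y)$ with $y\notin\T\cup\{\partial\}$, and let $(y,y')$ be the forest edge leaving $y$. The \emph{forward move} of mark $j$ replaces the forest edge $(y,y')$ by $(y,x)$, and replaces the mark by $(y,y')$. It transfers $\past(y)$ into $\T$. Its inverse, the \emph{backward move}, applies to a mark $(y,y')$ with $y\ne o$ and $y'\notin\T$, and transfers $\past(y)$ out of $\T$. We allow either move only if $\past(y)$ contains no vertex of $Y$ and no endpoint of another mark.

We claim that such a move changes neither which moves of the other marks are allowed nor the sets that they transfer. Let $u$ be an endpoint of another mark. Then $u\notin\past(y)$, so the future of $u$ is unchanged. If $u$ lies on the future of $x$ or of $y'$, then $\past(u)$ contains an endpoint of mark $j$ both before and after the move, so the other mark cannot transfer it in either state. Otherwise $\past(u)$ is unchanged and contains none of $x,y,y'$. This proves the claim. Allowed moves of different marks alter different forest edges, so they commute.

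Successive forward moves advance a mark along a self-avoiding path. It follows that each class of states connected by moves is a product $I_1\times\dots\times I_k$ of integer intervals, on which
\[
X=X_0+\sigma_1(t_1)+\dots+\sigma_k(t_k)
\]
for a constant $X_0$ and increasing functions $\sigma_j$. The indicator of $\{Y\subseteq\T\}$ is constant on each class.

Call mark $j$ \emph{good} if it can make $m$ consecutive backward moves, and these lower $X$ by an amount in $[v,s]$. Within a class this depends only on $t_j$. Put $\eta=\theta^2v^2/10<1$. Fix $j$, write $\sigma=\sigma_j$, and let $r_t=e^{-(b+h)\sigma(t)}$. For every good $t$, pair weight $r_t/2$ at $t$ with the same weight at $t-m$. As $r_t$ is decreasing, no index gives up more than its own weight. The phases $\theta\sigma(t)$ and $\theta\sigma(t-m)$ differ in absolute value by some $\phi\in[|\theta|v,\pi]$, and $\cos(\phi/2)\le1-\phi^2/10$. Therefore
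\[
\Big|\sum_{t\in I_j}r_te^{i\theta\sigma(t)}\Big|\le\sum_{t\in I_j}r_t\big(1-\eta\one\{t\text{ is good}\}\big).
\]
Multiply over $j$ and sum over the classes. This gives
\[
\Big|\E\big[X^ke^{-(b+h)X+i\theta X};\,Y\subseteq\T\big]\Big|\le\E\big[X^ke^{-(b+h)X}(1-\eta)^{Q}\big],
\]
where, given the forest, the $k$ marks are independent and uniform, and $Q$ counts the good ones. Take $k=K+l$, multiply by $h^l/l!$, and sum over $l\ge0$. The left side in the theorem is then at most $\E[X^Ke^{-bX}(1-\eta)^Q]$, where there are now $K+J$ marks. The last $J$ marks form a Poisson process with intensity $h/D$ on each directed edge with tail in $\T$.

It remains to estimate $\E(1-\eta)^Q$ for a fixed forest. For each removable vertex, select one edge from it to the complement of $\T$. Define the \emph{blocks} to be the maximal sets of the form $\past(y)$ with $y\in\T\setminus\{o\}$ and $|\past(y)|\le s$. They are disjoint, and for removable $x$ the set $\past(x^{(m-1)})$ lies in a block. Reveal the first $K$ marks and the $J'\le J$ Poisson marks on unselected edges. Discard every block that contains a vertex of $Y$ or an endpoint of a revealed mark.

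If $2K+2J'+|Y|\le N/(2s)$, the remaining blocks contain at least $N/2$ removable vertices. A remaining block with $a\le s$ removable vertices receives exactly one mark on its selected edges with probability $(ha/D)e^{-ha/D}\ge ha/(3D)$. Such a mark is good, and these events are independent for different blocks. The conditional expectation of $(1-\eta)^Q$ is thus at most $\exp(-\eta hN/(6D))$.
\end{proof}

The tree of $o$ in $G_R$ converges in total variation to $\T$, because $\T$ is almost surely finite. The integrands above are bounded and depend on the forest only through this tree. Hence Theorem~\ref{thm:general} also holds for the $o$-wired forest of $G$.

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

At frequency $\theta$ we need many removable vertices whose pieces have size about $1/|\theta|$. The next lemma provides them. The factor $n^{-1/2}$ in its conclusion matches the probability that the tree is large.

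\begin{lemma}\label{lem:many}
Let $m,\Lambda\ge1$ be integers, and define $N$ using $m$, $v=\Lambda^{-10}m^2$ and $s=\Lambda^{10}m^2$. For every real $n>s$ and every $k$,
\[
\PP\Big\{n\le X\le2n,\ N<\frac n{8\Lambda}\Big\}\le C_k\Lambda^{-k}n^{-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tail} we may assume that $\Lambda$ is large. Call an event \emph{negligible} if its intersection with $\{n\le X\le2n\}$ has probability at most $C_k\Lambda^{-k}n^{-1/2}$ for every $k$. Put $L=\Lambda\sqrt n$, and let $\T'$ be the set of vertices of $\T$ whose future has length at most $L$. For $k\ge2$, Lemma~\ref{lem:long} gives
\[
\E\big[|\T\setminus\T'|;\,X\le2n\big]\le e^2\sum_{|\gamma|>L}w(\gamma)\varphi_{1/n}(\gamma)\le C_k\Lambda^{1-k}\sqrt n.
\]
So the event $\{|\T\setminus\T'|>n\Lambda^{-2}\}$ is negligible.

\smallskip
\emph{Step 1: outside a negligible event, at least $n/(4\Lambda)$ vertices are exposed.}
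If $G$ is nonamenable, this holds deterministically for large $\Lambda$. Otherwise $G$ is unimodular, and the mass-transport principle applies \cite[Chapter 8]{LP}.

For $x\in V$ put $\Phi_x(A)=\sum_{y\in A}g_\Lambda(x,y)$. This bounds the probability that a walk from $x$ visits $A$ at time $\Lambda$ or later. Condition on the future of $x$ being a path $\gamma$ that ends at $o$. Take independent walks $S^1,\dots,S^k$ from $x$, and continue Wilson's algorithm from $S^1_\Lambda,\dots,S^k_\Lambda$ using these walks. If all $k$ points lie in $\T$, then each $S^j[\Lambda,\infty)$ meets $\gamma\cup S^1\cup\dots\cup S^{j-1}$. By \eqref{eq:khas}, $\Phi_x(S^j)>\Lambda^{-1/4}$ has probability at most $C_k\Lambda^{-k/4}$. Hence
\[
\E\big[p_\Lambda(x,\T)^k\mid\gamma\big]\le\one\{\Phi_x(\gamma)>\Lambda^{-1/4}\}+C_k\Lambda^{-k/4}+(k\Lambda^{-1/4})^k.
\]
By mass transport, the sum of $w(\gamma)\Phi_{\gamma_0}(\gamma)^k$ over paths of length at most $L$ ending at $o$ equals the same sum over paths starting at $o$. By \eqref{eq:paths} and \eqref{eq:khas}, it is at most $C_kL\Lambda^{-k/2}$. Thus
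\[
\E\sum_{x\in\T'}p_\Lambda(x,\T)^k\le C_kL\Lambda^{-k/4}.
\]
By Markov's inequality, outside a negligible event at least $n/2$ vertices $x\in\T$ have $p_\Lambda(x,\T)\le1/2$. A walk from such a vertex visits an exposed vertex before time $\Lambda$ with probability at least $1/2$. By double stochasticity, these probabilities sum to at most $\Lambda$ times the number of exposed vertices. This completes Step 1.

\smallskip
\emph{Step 2: a moment bound for large pasts.}
For $1\le r\le n$, take ghosts of intensity $1/r$, and let $A_r$ be the set of vertices of $\T'$ whose past contains a ghost. We claim that
\begin{equation}\label{eq:skeleton}
\E|A_r|^k\le C_kL^{-1}\big(L^2/\sqrt r\big)^k.
\end{equation}
Condition on the futures of $y_1,\dots,y_j\in\T'$, where none of these vertices lies on the future of another. Go through $V$ in a fixed order, revealing which vertices are ghosts and the futures of those that are. Consider the start of this process, or a time at which one of the $j$ pasts receives its first ghost. By Lemma~\ref{lem:dom}, any given one of these pasts that has no ghost yet will receive one with conditional probability at most $M(1/r)$. So all $j$ pasts contain ghosts with probability at most $j!\,M(1/r)^j$.

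Every $k$-tuple in $A_r$ contains such a $j$-tuple for some $j\le k$, with its remaining entries on the futures of those $j$ vertices. Lemma~\ref{lem:treegraph} gives $\E|\T'|^j\le C_jL^{2j-1}$. Using \eqref{eq:tail}, we get
\[
\E|A_r|^k\le C_k\sum_{j=1}^kL^{k-j}L^{2j-1}r^{-j/2}.
\]
Since $L\ge\sqrt r$, this proves \eqref{eq:skeleton}.

\smallskip
\emph{Step 3: few pieces are too large.}
Let $N_+$ count the $x\in\T'$ with $|\past(x^{(m-1)})|>s$, and let $Z$ count the $x\in\T'$ with $x^{(m-1)}\in A_s$. Then $N_+\le2\E[Z\mid\T]$. Condition on the ghosts and their futures, and let $W$ be the union of these futures and $\{o\}$. (By monotone convergence it suffices to consider ghosts in a finite set.) This determines $A_s$. The future of a vertex counted by $Z$ first meets $W$ in $A_s$, and does so within $m$ steps. Jensen's inequality, Lemma~\ref{lem:treegraph}, \eqref{eq:skeleton} and $m\sqrt s\le L^2$ give
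\[
\E N_+^k\le C_k\E\big[(m|A_s|)^k+m^{2k-1}|A_s|\big]\le C_kL^{-1}\big(mL^2/\sqrt s\big)^k=C_kL^{-1}(n\Lambda^{-3})^k.
\]
So $\{N_+>n\Lambda^{-2}\}$ is negligible. When $X\ge n$, all $x\in\T'$ with $x^{(m-1)}=o$ are counted by $N_+$.

\smallskip
\emph{Step 4: few pieces are too small.}
Let $N_-$ count the $x\in\T'$ with $|\past(x^{(m-1)})|<v$. We may assume that $v>1$. When $X\ge n$, each such $x$ belongs to the pasts of $m$ distinct vertices of $\T'$, and all these pasts have size less than $v$. Hence
\[
mN_-\le\sum_{y\in\T'}\min\{|\past(y)|,v\}\le2v\,\E\big[|A_v|\bigm|\T\big].
\]
By \eqref{eq:skeleton},
\[
\E[N_-^k;\,X\ge n]\le C_kL^{-1}\big(L^2\sqrt v/m\big)^k=C_kL^{-1}(n\Lambda^{-3})^k.
\]
So $\{N_->n\Lambda^{-2}\}$ is negligible.

Outside a negligible event we therefore have $N\ge n/(4\Lambda)-3n/\Lambda^2\ge n/(8\Lambda)$.
\end{proof}

For the highest frequencies we need pieces of size one. Let $N^*$ be the number of \emph{exposed leaves}, that is, exposed vertices $x\ne o$ with $\past(x)=\{x\}$. This is the value of $N$ for $m=v=s=1$.

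\begin{lemma}\label{lem:leaves}
For every $k$ and $n\ge1$, we have $\PP\{n\le X\le2n,\ N^*<n^{9/10}\}\le C_kn^{-k}$.
\end{lemma}

\begin{proof}
First, $G-x$ has no finite component. Otherwise, let $B$ be a smallest one and take $y\in B$. The set $V\setminus B$ is connected and infinite, so every finite component of $G-y$ lies in $B\setminus\{y\}$. This contradicts transitivity.

Let $n$ be large in terms of $k$, and put $\Lambda=\lfloor n^{1/(200D)}\rfloor$ and $s=\Lambda^{10}$. Let $\mathcal B$ be the event that $N^*<n^{9/10}$ and that at least $n/(8\Lambda)$ exposed vertices $x\ne o$ have $|\past(x)|\le s$. By Lemma~\ref{lem:many} with $m=1$, it suffices to bound $\PP(\mathcal B)$. We do this in $G_R$, uniformly in $R$.

Take a forest in $\mathcal B$. Every vertex lies in at most $s$ pasts of size at most $s$. So one such past meets or is adjacent to at most $(D+1)s^2$ others. There are therefore at least $(n/(16\Lambda))^k$ tuples $(x_1,\dots,x_k)$ of vertices as in the definition of $\mathcal B$ whose pasts are pairwise disjoint and nonadjacent.

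Fix such a tuple. For each $j$, delete the forest edges pointing into $x_j$. This detaches at most $D$ trees. By the first paragraph, we can reconnect them to the complement of $\past(x_j)$ with the same number of new edges, none incident to $x_j$. Make one such choice and orient the result towards the roots. Only vertices in the sets $\past(x_j)\setminus\{x_j\}$ change their future. In the new forest each $x_j$ is an exposed leaf, and there are at most $n^{9/10}+k(D+1)s\le2n^{9/10}$ exposed leaves in all.

To recover the original forest and tuple from the new forest, first specify $x_1,\dots,x_k$. Then, for each neighbor $y$ of each $x_j$, specify whether $y$ pointed to $x_j$. If it did, specify the position along its new future of the new edge that leaves its detached tree. This position is at most $s$. So each new forest arises in at most $(2n^{9/10}(s+1)^D)^k$ ways, and
\[
\PP(\mathcal B)\le\big(32\Lambda(s+1)^Dn^{-1/10}\big)^k\le C_kn^{-k/25}.
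\]
Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
In this proof constants may depend on $Y$. Put $K=1000$ and $f(j)=j^Ke^{-j/n}a_Y(j)$, and let $\widehat f(\theta)=\sum_jf(j)e^{i\theta j}$. We will show that
\begin{equation}\label{eq:fourier}
|\widehat f(\theta)|\le Cn^{K-1/2}(1+n|\theta|)^{-3}\qquad\forall\,\theta\in[-\pi,\pi].
\end{equation}
By \eqref{eq:tail} we have $|\widehat f|\le Cn^{K-1/2}$, so we may assume that $\lambda=n|\theta|$ is large. Put $\Lambda=\lfloor\lambda^{1/200}\rfloor$. We apply Theorem~\ref{thm:general} with $b=1/n$ and with parameters chosen below.

By \eqref{eq:tail}, the event $\{X\notin[n/\Lambda,n\Lambda]\}$ contributes at most $C(n/\Lambda)^{K-1/2}\le Cn^{K-1/2}\lambda^{-3}$ to the bound in that theorem. Cover the remaining range by $O(\log\Lambda)$ intervals $[n',2n']$ with $n/\Lambda\le n'\le n\Lambda$. Since $X^Ke^{-X/n}\le Cn^K$, it suffices to prove that for every $k$,
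\begin{equation}\label{eq:xi}
\E[\Xi;\,n'\le X\le2n']\le C_k\Lambda^{-k}(n')^{-1/2}.
\end{equation}

Suppose first that $|\theta|\le n^{-1/10}$. Then $\Lambda^{10}\le1/|\theta|$. Take
\[
m=\lfloor\Lambda^{-5}|\theta|^{-1/2}\rfloor\ge1,\qquad v=\Lambda^{-10}m^2,\qquad s=\Lambda^{10}m^2,\qquad h=|\theta|\Lambda^{-4}.
\]
We have $s\le1/|\theta|<n'$, $h\le1/s$ and $|\theta|v\ge\Lambda^{-20}/4$. By Lemma~\ref{lem:many} we may restrict to $N\ge n/(8\Lambda^2)$. Then
\[
N/s\ge\lambda\Lambda^{-2}/8,\qquad hX\le2\lambda\Lambda^{-3},\qquad\theta^2v^2hN\ge c\lambda\Lambda^{-46}.
\]
The Poisson tail bound gives $\E[\Xi\mid\T]\le2e^{-c\sqrt\lambda}$. Together with \eqref{eq:tail}, this proves \eqref{eq:xi}.

Suppose next that $n^{-1/10}<|\theta|\le\pi$. Take $m=v=s=1$ and $h=n^{-1/4}$. Since $\Lambda\le(\pi n)^{1/200}$, Lemma~\ref{lem:leaves} lets us restrict to $N\ge cn^{0.89}$. Now $hX\le Cn^{0.76}$ and $\theta^2hN\ge cn^{0.44}$, so \eqref{eq:xi} follows in the same way. This proves \eqref{eq:fourier}.

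Fourier inversion gives $f(n)\le Cn^{K-3/2}$ and
\[
|f(n+1)-f(n)|\le\int_{-\pi}^{\pi}|\theta|\,|\widehat f(\theta)|\,d\theta\le Cn^{K-5/2}.
\]
The values of $j^Ke^{-j/n}$ at $j=n$ and $j=n+1$ are of order $n^K$, and their ratio is $1+O(1/n)$. The theorem follows.
\end{proof}

\section{Proof of Proposition \ref{prop:tail}}\label{sec:tail}

We compute the moments of $X_A^q$ as $q\to0$, and then remove the killing. The first step is a law of large numbers.

\begin{lemma}\label{lem:lln}
There is $\kappa\ge0$ such that $\cp(\LE(S[0,t]))/t\to\kappa$ in $L^1$.
\end{lemma}

\begin{proof}
Call $j$ a \emph{cut time} if $S[0,j]$ and $S[j+1,\infty)$ are disjoint, and let $e_j$ be the probability of this event. By transitivity $e_j$ is nonincreasing. The definition of capacity, its variational formula and \eqref{eq:bubble} give
\[
\sum_{j\le t}e_j\ge\E\cp(S[0,t])\ge\frac{(t+1)^2}{\E\sum_{i,j\le t}g(S_i,S_j)}\ge c(t+1).
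\]
So $e_j\ge c$ for all $j$.

For large $t$, a time interval of length $\sqrt t$ contains $\lceil t^{1/20}\rceil$ disjoint windows $[j-l,j+l]$ with $l=\lceil t^{1/4}\rceil$. The events $S[j-l,j]\cap S[j+1,j+l]=\emptyset$ are independent, and each has probability at least $c$. The probability that a given one occurs although $j$ is not a cut time is at most $\sum_{r>l}rp_r(o,o)\le Cl^{-1/2}$. So the interval contains a cut time except with probability $Ct^{-1/20}$.

Let $0\le u\le t$. Loop-erasure acts separately on the two sides of a cut time. Hence, except with probability $Ct^{-1/20}$, the sets $\LE(S[0,t])$ and $\LE(S[0,u])\cup\LE(S[u,t])$ differ in at most $C\sqrt t$ vertices. (No cut time is needed on a side of $u$ shorter than $\sqrt t$.) Moreover $\E\sum_{i\le u\le j\le t}g(S_i,S_j)\le C\sqrt t$. Writing $\zeta[u,t]=\cp(\LE(S[u,t]))$, we get from \eqref{eq:capadd} that
\[
\E\big|\zeta[0,t]-\zeta[0,u]-\zeta[u,t]\big|\le Ct^{19/20}.
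\]
Fix $r$ and divide $[0,t]$ into blocks of length $r$ and a remainder. Split the list of blocks in half repeatedly. The expected errors add up to at most $Ctr^{-1/20}$ when $t\ge r$. The values of $\zeta$ on the full blocks are independent and identically distributed, so
\[
\limsup_{t\to\infty}\E\Big|\frac{\zeta[0,t]}t-\frac{\E\zeta[0,r]}r\Big|\le Cr^{-1/20}.
\]
Thus $\E\zeta[0,r]/r$ is a Cauchy sequence, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:moments}
For every finite nonempty $A$ and every integer $j\ge0$,
\[
\lim_{q\to0}q^{2j+1}\,\E(X_A^q)^{j+1}=\cp(A)\,\kappa^j(2j-1)!!.
\]
\end{lemma}

\begin{proof}
Let $\beta_t$ be the vertex set of the loop-erasure of $(S_t,\dots,S_0)$. It has the same law as the vertex set of $\LE(S[0,t])$, because \eqref{eq:LE} is invariant under reversal for every $q$. Put $\mu_k(A)=q^{2k}\E(X_A^q)^k$. Conditioning on the future of one vertex of $\T_A^q$ and reversing its walk gives
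\begin{equation}\label{eq:rec}
\mu_k(A)=q^2\sum_{a\in A}\sum_{t\ge0}(1-q)^t\,\E_a\big[\mu_{k-1}(A\cup\beta_t);\,S_1,\dots,S_t\notin A\big].
\end{equation}
By induction, $\mu_k(A)\le C_k(1+q|A|)^k$. Define polynomials by $Q_0=1$ and
\[
Q_k(u)=u\int_0^\infty e^{-t}Q_{k-1}(u+\kappa t)\,dt.
\]
We claim that for every fixed $B$, as $q\to0$,
\begin{equation}\label{eq:claim}
\mu_k(A)=Q_k(q\cp(A))+o(q|A|)\qquad\text{uniformly for }1\le|A|\le B/q.
\end{equation}

This is clear for $k=0$. Assume it for $k-1$ and all $B$, and fix $\varepsilon>0$. The times $t\notin[\varepsilon/q,1/(\varepsilon q)]$ contribute $O(\varepsilon q|A|)$ to \eqref{eq:rec}. For the remaining times, uniformly,
\[
\sum_{a\in A}\PP_a\{S_1,\dots,S_t\notin A\}=\cp(A)+O(|A|^2t^{-3/2})=\cp(A)+o(|A|).
\]
Since the degree is finite, \eqref{eq:bubble} gives, uniformly in $a$ and $A$,
\[
\E_a\sum_{y\in A,\,z\in\beta_t}g(y,z)\le C\sum_{y\in A}(1+\operatorname{dist}(a,y))^{-1/2}=o(1/q).
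\]
By \eqref{eq:capadd} and Lemma~\ref{lem:lln}, the difference $q\cp(A\cup\beta_t)-q\cp(A)-\kappa qt$ tends to zero in probability, uniformly. The induction hypothesis lets us replace the bounded variable $\mu_{k-1}(A\cup\beta_t)$ in \eqref{eq:rec} by $Q_{k-1}(q\cp(A)+\kappa qt)$, with total error $o(q|A|)$. What remains is a Riemann sum. Letting $\varepsilon\to0$ proves \eqref{eq:claim}.

For fixed $A$ it follows that $\mu_{j+1}(A)/q\to\cp(A)Q_{j+1}'(0)$. We have $Q_1'(0)=1$, and for $j\ge1$,
\[
Q_{j+1}'(0)=\kappa^j\int_{0<t_1<\dots<t_j}t_1\cdots t_j\,e^{-t_j}\,dt_1\cdots dt_j=\kappa^j\frac{(2j-1)!}{2^{j-1}(j-1)!}=\kappa^j(2j-1)!!.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:laplace}
We have $\kappa>0$, and $M_A(h)\sim\cp(A)\sqrt{2h/\kappa}$ as $h\to0$ for every finite nonempty $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, the moments of the size-biased law of $q^2X_A^q$ converge to those of $\kappa$ times the square of a standard normal variable. These moments determine the law, so
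\[
q\,\E\big[X_A^qe^{-rq^2X_A^q}\big]\longrightarrow\cp(A)(1+2\kappa r)^{-1/2}\qquad\forall\,r\ge0.
\]
Let $M_A^q(h)=1-\E e^{-hX_A^q}$. Fix $u\ge1$ and put $q=\sqrt{h/u}$. Integrating over $r\in[0,u]$ by bounded convergence gives
\begin{equation}\label{eq:massive}
\lim_{h\to0}\frac{M_A^q(h)}{\sqrt h}=\frac{\cp(A)}{\sqrt u}\int_0^u\frac{dr}{\sqrt{1+2\kappa r}}.
\end{equation}

We now compare $M_A^q$ with $M_A$. Summing over the paths $\gamma$ that meet $A$ exactly at their last vertex, we have
\[
(M_A^q)'(z)=\sum_\gamma w_A^q(\gamma)\,\E e^{-zX^q_{A\cup\gamma}},
\]
and the same formula holds for $q=0$. By \eqref{eq:weights} and Lemmas~\ref{lem:dom} and~\ref{lem:long}, for $0<z\le1$,
\[
M_A'(z)-(M_A^q)'(z)\le Cq\sum_\gamma|\gamma|\,w(\gamma)\varphi_z(\gamma)\le C|A|\,q/z.
\]
Integrate from $q^2$ to $h$ and use $M_A(q^2)\le C|A|q$. Together with Lemma~\ref{lem:dom}, this gives
\[
0\le\frac{M_A(h)-M_A^q(h)}{\sqrt h}\le C|A|\frac{1+\log u}{\sqrt u}.
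\]
If $\kappa=0$, the right side of \eqref{eq:massive} is unbounded in $u$, contrary to \eqref{eq:tail}. So $\kappa>0$, and that expression tends to $\cp(A)\sqrt{2/\kappa}$ as $u\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
A loop-erasure is no longer than its walk, so
\[
\E[|\Gamma_Y|;\,Y\subseteq\T]\le1+\sum_{y\in Y}\sum_ttp_t(y,o)<\infty.
\]
In particular $c_Y<\infty$. Condition on $\Gamma_Y$. By Lemma~\ref{lem:laplace}, \eqref{eq:tail} and dominated convergence,
\[
h^{-1/2}\,\E[1-e^{-hX};\,Y\subseteq\T]=h^{-1/2}\,\E[M_{\Gamma_Y}(h);\,Y\subseteq\T]\longrightarrow c_Y\sqrt{2/\kappa}.
\]
The left side equals $\sqrt h\int_0^\infty e^{-hx}F(x)\,dx$, where $F(x)=\PP\{X>x,\ Y\subseteq\T\}$. For monotone $F$, Karamata's Tauberian theorem \cite[XIII.5]{Fel} states that convergence of this expression to $a$ implies $\sqrt xF(x)\to a/\sqrt\pi$. This gives the result.
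\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:waves}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about $\kappa$ are in Lemmas~\ref{lem:lln} and~\ref{lem:laplace}. Fix $\varepsilon>0$. By Theorem~\ref{thm:smooth}, $a_Y(n)$ differs by $O(\varepsilon n^{-3/2})$ from the average of $a_Y(j)$ over $n\le j<(1+\varepsilon)n$. By Proposition~\ref{prop:tail}, $n^{3/2}$ times this average tends to
\[
c_Y\sqrt{\frac2{\pi\kappa}}\;\frac{1-(1+\varepsilon)^{-1/2}}{\varepsilon}.
\]
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:local}
\lim_{n\to\infty}n^{3/2}a_Y(n)=\frac{c_Y}{\sqrt{2\pi\kappa}}.
\end{equation}
The case $Y=\emptyset$ is the assertion about $\T$.

A spanning tree of $G_R$ is the same as a forest with two trees rooted at $o$ and $\partial$, together with an edge from $o$ to the tree of $\partial$. Under this correspondence, the past of $o$ is the tree of $o$. The number of such forests divided by the number of spanning trees is the effective resistance between $o$ and $\partial$, which tends to $g(o,o)/D$. Therefore
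\begin{equation}\label{eq:past}
\PP\{|\mathfrak P|=n\}=\frac{g(o,o)}D\sum_{y\sim o}\big(a_\emptyset(n)-a_{\{y\}}(n)\big).
\end{equation}
By \eqref{eq:local}, $n^{3/2}\PP\{|\mathfrak P|=n\}\to\alpha(G)/\sqrt{2\pi\kappa}$, where
\[
\alpha(G)=\frac{g(o,o)}D\sum_{y\sim o}(c_\emptyset-c_{\{y\}}).
\]
This constant is positive by the lower bound in \eqref{eq:hut}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:waves}]
We use the following form of the burning bijection, due to \cite{IKP}; see also \cite{JR} and \cite[Section 2]{BHJ}. Recurrent configurations on $G_R$ correspond to spanning trees. Pairs consisting of a recurrent configuration and one of its waves correspond to forests with two trees rooted at $o$ and $\partial$, and the set toppled in the wave is the tree of $o$. A wave is the last one exactly when it omits a neighbor of $o$.

Let $Y$ be the set of neighbors of $o$. Letting $R\to\infty$, we get
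\[
\omega(n)=\frac{g(o,o)}D\,a_\emptyset(n),\qquad\omega_{\rm last}(n)=\frac{g(o,o)}D\big(a_\emptyset(n)-a_Y(n)\big).
\]
Now apply \eqref{eq:local} and $g(o,o)\cp(\{o\})=1$. The constant $\alpha'(G)$ is positive because $\omega_{\rm last}(n)\ge\PP\{|\mathfrak P|=n\}/D$ by \eqref{eq:past}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108, 1987.

\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.

\bibitem{ANS} E. Archer, A. Nachmias, and M. Shalev. The GHP scaling limit of uniform spanning trees in high dimensions. \emph{Comm. Math. Phys.} 405, 2024.

\bibitem{ASS} A. Asselah, B. Schapira, and P. Sousi. Capacity of the range of random walk on $\Z^d$. \emph{Trans. Amer. Math. Soc.} 370, 2018.

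\bibitem{BJ} M. T. Barlow and A. A. J\'arai. Geometry of uniform spanning forest components in high dimensions. \emph{Canad. J. Math.} 71, 2019.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres, and O. Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29, 2001.

\bibitem{BHJ} S. Bhupatiraju, J. Hanson, and A. A. J\'arai. Inequalities for critical exponents in $d$-dimensional sandpiles. \emph{Electron. J. Probab.} 22, no. 85, 2017.

\bibitem{CP} R. Chiclana and Y. Peres. A local central limit theorem for random walks on expander graphs. arXiv:2212.00958.

\bibitem{DM} D. Dhar and S. N. Majumdar. Abelian sandpile model on the Bethe lattice. \emph{J. Phys. A} 23, 1990.

\bibitem{DT} R. L. Dobrushin and B. Tirozzi. The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} 54, 1977.

\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II. Wiley, second edition, 1971.

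\bibitem{HaS} T. Hara and G. Slade. The scaling limit of the incipient infinite cluster in high-dimensional percolation. II. Integrated super-Brownian excursion. \emph{J. Math. Phys.} 41, 2000.

\bibitem{Hut} T. Hutchcroft. Universality of high-dimensional spanning forests and sandpiles. \emph{Probab. Theory Related Fields} 176, 2020.

\bibitem{HS} T. Hutchcroft and P. Sousi. Logarithmic corrections to scaling in the four-dimensional uniform spanning tree. \emph{Comm. Math. Phys.} 401, 2023.

\bibitem{IKP} E. V. Ivashkevich, D. V. Ktitarev, and V. B. Priezzhev. Waves of topplings in an Abelian sandpile. \emph{Physica A} 209, 1994.

\bibitem{JR} A. A. J\'arai and F. Redig. Infinite volume limit of the Abelian sandpile model in dimensions $d\ge3$. \emph{Probab. Theory Related Fields} 141, 2008.

\bibitem{Kes} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 1963.

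\bibitem{KLGP} D. V. Ktitarev, S. L\"ubeck, P. Grassberger, and V. B. Priezzhev. Scaling of waves in the Bak--Tang--Wiesenfeld sandpile model. \emph{Phys. Rev. E} 61, 2000.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LLS} X. Li, R. Liu, and D. Shiraishi. Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile. arXiv:2605.19419.

\bibitem{Liu} R. Liu. Local scaling limit of the four-dimensional uniform spanning tree. arXiv:2611.03582.

\bibitem{LMS} R. Lyons, B. J. Morris, and O. Schramm. Ends in uniform spanning forests. \emph{Electron. J. Probab.} 13, 2008.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mar} M. Markering. Capacity of loop-erased random walk. arXiv:2411.13505.

\bibitem{PP} M. D. Penrose and Y. Peres. Local central limit theorems in stochastic geometry. \emph{Electron. J. Probab.} 16, 2011.

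\bibitem{PR} Y. Peres and D. Revelle. Scaling limits of the uniform spanning tree and loop-erased random walk on finite graphs. arXiv:math/0410430.

\bibitem{Pri} V. B. Priezzhev. The upper critical dimension of the Abelian sandpile model. \emph{J. Stat. Phys.} 98, 2000.

\bibitem{Wil} D. B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proceedings of the 28th ACM Symposium on Theory of Computing}, 1996.

\bibitem{Woe} W. Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}
\end{document}
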